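\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0pt, leftmargin=2.5em}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\MM}{\mathbb{M}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Embedded CMC $k$-noids of arbitrary genus in $\mathbb{H}^2\times\mathbb{R}$]{Embedded constant mean curvature $k$-noids of arbitrary genus in $\mathbb{H}^2\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

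\begin{document}

\begin{abstract}
For all $0<H\leq\frac12$, $g\geq0$ and $k\geq g+2$, we construct properly embedded surfaces with constant mean curvature $H$ in $\HH\times\R$ having genus $g$ and $k$ ends. They are obtained by opening a neck at each tangency of an arbitrary finite connected packing of vertical $H$-cylinders. If $H<\frac12$, they have finite total curvature and their ends are asymptotic to vertical $H$-cylinders.

In genus zero, we also extend the $1$-parameter family of symmetric $(H,k)$-noids to a $(2k-3)$-parameter family indexed by convex polygons. We give an explicit sufficient condition for their embeddedness that covers the critical value $H=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Many of the known surfaces with constant mean curvature $H$ ($H$-surfaces) in $\HH\times\R$ come from Daniel's correspondence~\cite{Dan}, which relates them to minimal surfaces in the homogeneous space $\mathbb{E}(4H^2-1,H)$. If $0<H\leq\frac12$, the simplest model for an end is the vertical $H$-cylinder $\partial D\times\R$. Here $D\subset\HH$ is an \emph{$H$-domain}, that is, the closed convex region bounded by a complete curve of geodesic curvature $2H$. It is natural to ask which topologies are realized by embedded $H$-surfaces with finitely many vertical ends.

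In the minimal case, Morabito and Rodríguez~\cite{MR} and Pyo~\cite{P} found $k$-noids of genus zero. Martín, Mazzeo and Rodríguez~\cite{MMR} obtained any genus, provided that the number of ends is large enough. For $H>0$, Daniel and Hauswirth~\cite{DH} found horizontal catenoids with $H=\frac12$, and Plehnert~\cite{Ple1} constructed symmetric $k$-noids. Castro-Infantes, Manzano and Rodríguez~\cite[Theorem~1.2]{CMR} included these in a $2$-parameter family of saddle towers, $(H,k)$-noids and $(H,k)$-nodoids. Their $(H,k)$-noids depend on one parameter and have genus zero and $k$ vertical planes of symmetry. They are shown to be embedded if $k=2$, or if $H<\frac12$ and the parameter is large.

Examples of genus one with the same symmetries are due to Plehnert~\cite{Ple2} for $H=\frac12$ and to Castro-Infantes and Santiago~\cite{CS} for $0<H\leq\frac12$; the embeddedness statement in~\cite{CS} requires $H>\frac12\cos\frac\pi k$. Christian~\cite{Chr} proved that the catenoids of~\cite{DH} degenerate to two tangent horocylinders. On this basis he proposed a gluing construction of $\frac12$-surfaces with positive genus, which was left incomplete. As far as we know, no examples of this kind with $H>0$ and genus $g\geq2$ have been obtained; see~\cite[Section~2]{CR} for a recent account.

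In this paper, an \emph{$(H,k)$-noid} is a complete, connected, properly Alexandrov-embedded $H$-surface in $\HH\times\R$ with finite genus and $k$ annular ends such that:
\begin{enumerate}[label=(\roman*)]
\item it consists of two vertical multigraphs, one on each side of $\HH\times\{0\}$, which are mirror images of each other;
\item its tangent plane tends to be vertical at infinity;
\item if $H<\frac12$, it has finite total curvature, and each end is embedded and asymptotic to a vertical $H$-cylinder from the concave side.
\end{enumerate}
A \emph{packing} is a finite family of at least two $H$-domains with disjoint interiors and connected union. Our main result removes the restrictions on the genus and the vertical symmetries, and it gives embeddedness in the whole range of $H$.

\begin{theorem}\label{th1}
For all $H\in(0,\frac12]$, $g\geq0$ and $k\geq g+2$, there exist properly embedded $(H,k)$-noids of genus $g$.

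More precisely, let $D_1,\dots,D_k$ be any packing, and let $m$ be its number of tangency points. For every sufficiently small $\eps>0$ there is a properly embedded $(H,k)$-noid of genus $m-k+1$. As $\eps\to0$, its intersection with $\HH\times\{0\}$ converges on compact sets to $\partial D_1\cup\dots\cup\partial D_k$.
\end{theorem}

In genus zero the necks need not be small. Let $Q$ be a strictly convex geodesic $k$-gon in the plane $\MM$ of curvature $4H^2-1$. If $H=\frac12$, every such $Q$ will be called \emph{admissible}. If $H<\frac12$, consider for each side the closed horodisk whose boundary passes through the endpoints of that side and whose center is separated from $Q$ by the line containing it. We call $Q$ admissible if none of these horodisks contains a third vertex. This open condition holds for all regular polygons, so admissible $k$-gons depend on $2k-3$ parameters up to isometries.

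\begin{theorem}\label{th2}
Let $H\in(0,\frac12]$ and $k\geq3$. Each admissible $k$-gon $Q$ determines an $(H,k)$-noid of genus zero that depends continuously on $Q$. Non-congruent polygons give non-congruent surfaces. The surface is embedded if the mutual distances between the vertices of $Q$ are at least $2R_H$, where $R_H$ is the constant defined after~\eqref{eqn:RH}, which does not depend on $k$.
\end{theorem}

Regular polygons give the $(H,k)$-noids of~\cite{CMR}. Since $2R_{1/2}<5$, the symmetric $(\frac12,k)$-noid $\overline\Sigma{}^*_{\infty,b}$ of that paper is embedded whenever $2b\sin\frac\pi k\geq5$. We do not treat saddle towers or nodoids, and we do not claim that the bound $k\geq g+2$ is optimal. For $H=\frac12$ we do not identify an asymptotic model for the ends.

The statement of Theorem~\ref{th1} is modeled on the constructions of Bryant surfaces from horosphere packings by Pacard and Pimentel~\cite{PP} and Traizet~\cite{Tra}. The proof is different, being a conjugate Jenkins--Serrin construction. The base of the minimal graph is an abstract surface with one conical point for each handle, and the $3g$ periods are closed by a degree argument. Several ingredients have precedents. Polygons with attached half-strips were used in $\R^3$ by Cosín and Ros~\cite{CoR} and Mazet~\cite{Maz1}. Mazet also introduced divergence lines, and used one conical point to obtain genus one~\cite{Maz2}. We describe minimal graphs through Calabi's duality, as extended by Lee~\cite{Lee}. Our study of the ends is related to that of complete multigraphs in~\cite{HRS,ManR}.

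Section~\ref{sec:preliminaries} contains the local estimates near vertical geodesics, and the Jenkins--Serrin problem is solved in Section~\ref{sec:JS}. In Section~\ref{sec:conjugate} we show that the conjugate surface is embedded as soon as each of its horizontal symmetry curves is. This replaces the Krust property, which fails for $H>0$ by~\cite[Theorem~1.1]{CMR}, and leads to Theorem~\ref{th2}. Theorem~\ref{th1} is proved in Section~\ref{sec:genus}.

\section{Preliminaries}\label{sec:preliminaries}

Fix $0<H\leq\frac12$ and let $\delta=\sqrt{1-4H^2}$. In polar and horocyclic coordinates, the metric of $\MM$ reads
\[
\df r^2+S(r)^2\df\varphi^2\qquad\text{and}\qquad e^{-2\delta t}\df x^2+\df t^2,
\]
where $S(r)=\delta^{-1}\sinh(\delta r)$, or $S(r)=r$ if $\delta=0$. The space $\mathbb E=\mathbb{E}(4H^2-1,H)$ fibers over $\MM$ with unit vertical Killing field $\xi$. The differential of the $1$-form dual to $\xi$ is $-2H$ times the area form of the base.

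\subsection{Minimal graphs and their conjugates}

Let $(U,\df s_0^2)$ be an oriented surface locally isometric to $\MM$, with area form $\df A_0$ and Hodge operator $*$. By a \emph{solution} we mean a smooth function $f$ on $U$ with $|\nabla f|<1$ and
\begin{equation}\label{eqn:pde}
\mathcal Qf:=\Div\frac{\nabla f}{\sqrt{1-|\nabla f|^2}}=-2H.
\end{equation}
The operator $\mathcal Q$ satisfies the comparison principle, and solutions have no local minima. Define
\begin{equation}\label{eqn:omega}
\nu=\sqrt{1-|\nabla f|^2},\qquad \omega=\nu^{-1}{*\df f},\qquad \df s^2=\df s_0^2+\omega^2.
\end{equation}
Equation~\eqref{eqn:pde} says that $\df\omega=-2H\df A_0$. Hence $\omega$ is locally the pullback of $\langle\xi,\cdot\rangle$ by a section of $\mathbb E\to\MM$, unique up to vertical translations. This graph has induced metric $\df s^2$ and angle function $\langle N,\xi\rangle=\nu$. It is minimal because the vector field dual to $\nu\omega=*\df f$ is divergence free. Note that $\omega=\star\df f$, where $\star$ is the Hodge operator of $\df s^2$. In particular, $f$ is superharmonic for $\df s^2$.

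Let $A$ be the shape operator of the graph, $T$ the tangent part of $\xi$, and $J$ the rotation of angle $\frac\pi2$. By~\cite{Dan}, the universal cover of $(U,\df s^2)$ admits an isometric $H$-immersion in $\HH\times\R$, with unit normal $N^*$, whose corresponding data are
\[
\nu^*=\nu,\qquad T^*=JT,\qquad A^*=JA+H\,\mathrm{id}.
\]
It is unique up to isometries preserving the orientations of both factors. The differential of its height is $\star\omega=-\df f$, so we can write this \emph{conjugate immersion} as $(F,-f)$. The height is single-valued on $U$, and the monodromy of $F$ lies in $\mathrm{Iso}^+(\HH)$. We will use the standard identities
\begin{equation}\label{eqn:jacobi}
\nabla\nu=-A^*T^*,\qquad \Delta\nu+(|A^*|^2-1+\nu^2)\nu=0,
\end{equation}
in which the operators are those of $\df s^2$.

We will sometimes divide lengths and $f$ by a factor $\eps\to0$. Then both ambient spaces converge to $\R^3$ and~\eqref{eqn:pde} becomes $\mathcal Qf=0$. The compactness statements in this section hold in that situation with the same proofs.

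\begin{lemma}\label{lem:lines}
Let $f_n$ be solutions on $U$ converging locally uniformly to $f$, and let $q\in U$. Either the convergence is smooth near $q$ and $f$ is a solution there, or $q$ lies on a \emph{divergence line}, i.e., a geodesic, inextendible in $U$, along which $f$ grows with unit speed.
\end{lemma}

\begin{proof}
If the functions $\nu_n$ are bounded away from zero near $q$, elliptic regularity gives the first option. Otherwise, along a subsequence, $\nu_n(q_n)\to0$ for some $q_n\to q$. Minimal graphs are stable, so the curvature estimate in~\cite{RST} shows that disks of a fixed size around the points over $q_n$ subconverge after vertical translations. The limit has $\nu\equiv0$ by the maximum principle for~\eqref{eqn:jacobi}, so it lies in the vertical plane over a geodesic.

Since $\omega_n(\nabla f_n)=0$, the gradient lines of $f_n$ lift to horizontal curves. They therefore converge to a segment of that geodesic, and $|\nabla f_n|\to1$ along them. The length of the segment is bounded below on compact subsets of $U$, and the argument can be repeated at its endpoints.
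\end{proof}

\subsection{Vertical geodesics}

Consider a cone or an open sector, of any angle, with vertex $v$ and polar coordinates $(r,\varphi)$. Let $f$ be a positive solution tending to $0$ at $v$. We say that $f$ is \emph{regular} at $v$ if $\omega$ extends smoothly to $\Gamma_v=\{r=0\}$ in these coordinates, with $\omega(\partial_\varphi)>0$ there.

In that case $\df s^2$ is a Riemannian metric up to $\Gamma_v$, and the graph is bounded by a vertical geodesic, across which it extends by axial symmetry. Let $s$ be the arclength of $\Gamma_v$, increasing with $\varphi$, and write $\varphi=\theta(s)$ on $\Gamma_v$. Up to a constant, $\theta$ is the angle of rotation of $N$. We have $\theta'=1/\omega(\partial_\varphi)>0$ and $|A|=\sqrt2\,|\theta'-H|$ on $\Gamma_v$, see~\cite[Section~2.1]{CMR}.

Since $\nu$ is the Jacobian of the projection to $U$, we get $\nu=\theta'r+O(r^2)$. The function $f$ is smooth in $(r,\varphi)$ because $\df f=-\star\omega$. As $\omega(\partial_r)=-f_\varphi/(\nu S)$ is bounded, the identity $1-f_r^2=\nu^2+f_\varphi^2/S^2$ gives first $f=r+O(r^3)$, and then
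\begin{equation}\label{eqn:expansion}
f=r-\tfrac16\theta'^2r^3+O(r^4).
\end{equation}

The next lemma is a counterpart of the description of conelike singularities of maximal surfaces, cf.~\cite{Eck}.

\begin{lemma}\label{lem:cone}
A positive solution on a punctured cone that tends to $0$ at the vertex is regular there.
\end{lemma}

\begin{proof}
A positive superharmonic function cannot tend to $0$ at a conformal puncture. Hence the universal cover of a punctured neighborhood of $v$, with the metric $\df s^2$, is conformally a strip $\{0<y<y_0\}$ of the $(x,y)$-plane, and $r\to0$ as $y\to0$.

Let $P$ be the developing map into $\MM$ sending $v$ to the origin, written in normal coordinates. The minimal immersion is harmonic, and the vertical component of its differential is $\omega=\star\df f$. Together with $\df\omega=-2H\df A_0$, this shows that $X=(P,f)$ solves a system $\Delta X=B(P)(\nabla X,\nabla X)$ with smooth coefficients. Moreover, $X$ extends continuously by $0$ to $y=0$. By Heinz~\cite{Hei}, a $\mathcal C^2$ solution of $|\Delta X|\leq C|\nabla X|^2$ that vanishes continuously on a boundary segment is $\mathcal C^{1,\alpha}$ up to it. Schauder theory then shows that $X$ is smooth up to $y=0$.

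On $y=0$, Hopf's lemma gives $f_y>0$, and conformality gives $|P_y|=f_y$. Thus the minimal immersion extends without branch points. We can write $P=yP_1$ with $P_1$ smooth and nowhere zero, so $r$ and $\varphi$ are smooth up to $y=0$. There we have $\nu=0$, and $\nu_y>0$ by Hopf's lemma for~\eqref{eqn:jacobi}. Since $S\,\df r\wedge\df\varphi$ is $\nu$ times the area form of $\df s^2$, it follows that $\df r\wedge\df\varphi\neq0$ on $y=0$. So $(r,\varphi)$ are coordinates up to the boundary, and every value of $\varphi$ is attained by equivariance.
\end{proof}

By~\eqref{eqn:expansion}, barriers for $f$ yield bounds for $\theta'$. For $\lambda>0$, consider the radial solution
\[
b_\lambda(r)=\int_0^r\frac{p}{\sqrt{p^2+S^2}},\qquad p(r)=\frac1\lambda-2H\int_0^rS.
\]
It satisfies $b_\lambda(r)=r-\frac16\lambda^2r^3+O(r^4)$ and $b_\lambda(r)\leq\lambda^{-1}\arcsinh(\lambda r)$.

\begin{lemma}\label{lem:barriers}
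Let $f$ be a solution that is regular at $v$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Assume that $f$ is defined on a cone $\{r\leq R\}$, or on a sector $\{r\leq R\}$ with $f=r$ on both sides. If $f\geq b_\lambda(R)$ on $\{r=R\}$, then $\theta'\leq\lambda$.
\item Assume that $f$ is defined on $\{r\leq R,\ |\varphi|\leq\beta\}$ with $R,\beta\leq1$. If $f\leq R-c_0R\beta^2$ on $\{r=R\}$ for some $c_0>0$, then $\theta'\geq c_1\beta/R$ at $\varphi=0$, where $c_1>0$ depends only on $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), comparison gives $f\geq b_\lambda$, and we apply~\eqref{eqn:expansion}.

As for (b), let $\chi(z)=1-z^2$ and consider, for small $\mu>0$,
\[
\bar f=r-\mu\beta^2\chi(\varphi/\beta)^2\,h(r),\qquad h(0)=0,\quad h'=R^{-2}S^2e^{2r/R}.
\]
Then $\bar\nu^2:=1-|\nabla\bar f|^2=2\mu\beta^2\chi^2h'(1-\mu E)$, where
\[
E=\tfrac12\beta^2\chi^2h'+\frac{2\chi'^2h^2}{S^2h'}.
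\]
The functions $h'$, $h/(S\sqrt{h'})$ and $E$ are bounded in $\mathcal C^1$ with respect to the variables $r/R$ and $\varphi/\beta$, uniformly in $R$ and $\beta$. Furthermore,
\[
\frac{S\bar f_r}{\bar\nu}=\frac{Re^{-r/R}}{\sqrt{2\mu}\,\beta\chi}\cdot\frac{1-\mu\beta^2\chi^2h'}{\sqrt{1-\mu E}},\qquad
\frac{\bar f_\varphi}{S\bar\nu}=-\frac{\sqrt{2\mu}\,\chi'h}{S\sqrt{h'}\sqrt{1-\mu E}}.
\]
Adding the $r$-derivative of the first expression to the $\varphi$-derivative of the second, we find in the open sector
\[
S\,\mathcal Q\bar f=-\frac{e^{-r/R}(1+O(\mu))}{\sqrt{2\mu}\,\beta\chi}+\frac{O(\sqrt\mu)}{\beta}\leq-2HS
\]
when $\mu$ is smaller than a universal constant. On the sides we have $\bar f=r\geq f$, and on $\{r=R\}$ we have $\bar f\geq f$ if $\mu$ is small in terms of $c_0$. Hence $f\leq\bar f$, and~\eqref{eqn:expansion} gives $\theta'^2\geq2\mu\beta^2/R^2$ at $\varphi=0$.
\end{proof}

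\begin{lemma}\label{lem:curvature}
Let $\Sigma$ be the surface $(U,\df s^2)$ together with the curves $\Gamma_v$ at which $f$ is regular. Assume that the closed ball $B(q,\eps)\subset\Sigma$, $\eps\leq1$, is compact and that $\theta'\leq\Lambda/\eps$ on $B(q,\eps)\cap\partial\Sigma$. Then $|A|\leq C(\Lambda)/\eps$ on $B(q,\eps/2)$.
\end{lemma}

\begin{proof}
Otherwise, extend the surfaces by axial symmetry and blow up at points maximizing $(\eps-\dist(\cdot,q))|A|$. This produces a complete non-flat minimal surface in $\R^3$. If $\partial\Sigma$ disappears in the limit, then $\nu\geq0$ on this surface, so it is a plane. If not, the surface contains a line along which $A=0$. Since flat points of non-flat minimal surfaces are isolated, both cases are contradictory.
\end{proof}

\begin{remark}\label{rmk:limits}
Consider a sequence of pointed surfaces to which Lemma~\ref{lem:curvature} applies with a fixed $\Lambda$. After dividing lengths by $\eps$, a subsequence converges smoothly up to the boundary. By the maximum principle and Hopf's lemma for~\eqref{eqn:jacobi}, a connected limit is of one of two types:
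\begin{enumerate}[label=(\Roman*)]
\item $\nu\equiv0$, and $\theta'\equiv0$ on the boundary;
\item $\nu>0$ in the interior, and $\theta'>0$ on the boundary.
\end{enumerate}
As in Lemma~\ref{lem:cone}, the functions $r$ and $\varphi$ converge smoothly near the boundary, where their Jacobian is $\theta'$. So in case (II) the coordinates of the base (polar ones at boundary points) are charts of a definite size around each point, and $\omega_n$ and $f_n$ converge smoothly in them.
\end{remark}

\section{On the Jenkins--Serrin problem over cone surfaces}\label{sec:JS}

Let $\Omega$ be a complete, connected, oriented surface with boundary, locally isometric to $\MM$ away from a finite set $V$ of \emph{vertices}. These are interior conical points or boundary corners, of arbitrary angles. We say that $\Omega$ is an \emph{admissible domain} if:
\begin{enumerate}[label=(A\arabic*)]
\item outside a compact set, $\Omega$ consists of $k$ disjoint ends $E_i=[0,w_i]\times[t_0,\infty)$, in horocyclic coordinates $(x,t)$;
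\item $\partial\Omega$ consists of $2k$ geodesic rays extending the lateral sides of the ends. Each ray starts at a vertex and contains no other, and its arclength from the vertex agrees with $t$ on $E_i$. We call this arclength $t$ along the whole ray;
\item $\dist(q,V)>t(q)$ for all $q\in E_i\setminus\partial\Omega$.
\end{enumerate}
By continuity in (A3), $\dist(\cdot,V)=t$ far out on each ray, and hence on the whole ray. Let $\Omega^\circ=\Omega\setminus(\partial\Omega\cup V)$. We denote by $\Sigma$ the union of $\Omega^\circ$ and the curves $\Gamma_v$, $v\in V$, which are circles for interior vertices and open intervals for boundary vertices.

Along a side where a minimal graph takes the value $\pm\infty$, the function $f$ has unit slope. We therefore pose the Jenkins--Serrin problem as
\begin{equation}\label{eqn:data}
f=0\ \text{ on }V,\qquad f=t\ \text{ on }\partial\Omega.
\end{equation}
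Any $1$-Lipschitz function satisfying~\eqref{eqn:data} also satisfies
\begin{equation}\label{eqn:f-t}
t\leq f\leq t+o(1)\quad\text{on }E_i,\text{ as }t\to\infty.
\end{equation}
For the lower bound, compare $f(x,t)$ with $f(0,t')$ and let $t'\to\infty$. For the upper bound, compare it with $f(0,t)$ if $\delta>0$ and with $f(0,t_0)$ if $\delta=0$.

\begin{proposition}\label{prop:JS}
On an admissible domain there is a unique $1$-Lipschitz function $f$ that satisfies~\eqref{eqn:data} and is a solution on $\Omega^\circ$. It is positive on $\Omega^\circ$ and regular at all vertices. The surface $(\Sigma,\df s^2)$ is complete, $|A|$ is bounded, and $\nu\to0$ at infinity in $\Sigma$.
\end{proposition}

\begin{proof}
Uniqueness follows from~\eqref{eqn:f-t} and the comparison principle. For existence we use a theorem of Gerhardt~\cite{Ger} (see also~\cite{Bar}): on a compact Riemannian surface with smooth boundary, the Dirichlet problem for~\eqref{eqn:pde} has a solution with $|\nabla f|<1$ whenever the boundary values have a smooth extension with gradient of norm less than $1$.

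\emph{Step 1: compact approximations.} Let $M$ be the double of $\Omega$ along $\partial\Omega$, so that all vertices become interior. Let $M_n$ be the result of truncating its ends at $t=n$. Remove from $M_n$ the disks of radius $\sigma$ around $V$, and prescribe the values $0$ on their boundaries and $n-\frac1n$ on $\{t=n\}$. Since $\dist(V,\{t=n\})\geq n$, for small $\sigma$ we get a suitable extension by smoothing a function of $\dist(\cdot,V)$. The solutions are non-negative, and subconverge as $\sigma\to0$ to a $1$-Lipschitz function $f_n$ on $M_n$ with $f_n=0$ on $V$.

A divergence line for this limit would have finite length, so both of its endpoints would lie in $V\cup\{t=n\}$. It would thus join $V$ to $\{t=n\}$ with length $n-\frac1n$, which is impossible. Hence $f_n$ is a positive solution away from $V$, and it is regular by Lemma~\ref{lem:cone}.

\emph{Step 2: the limit.} A subsequence of $f_n$ converges to a $1$-Lipschitz function $f\geq0$ satisfying~\eqref{eqn:data}. Suppose that there is a divergence line in $\Omega^\circ$. It has an initial point because $f\geq0$. It has no endpoint in $\partial\Omega\setminus V$, for it would form with a piece of the ray a broken geodesic along which $f$ has unit slope, and such a path can be shortened. It cannot finish at a vertex either. So it starts at a vertex and diverges in an end, where it must be a line $x=\text{const}$. Along it $f-t$ is constant, hence zero by~\eqref{eqn:f-t}. But $f$ is the length traveled from $V$, contradicting (A3). Therefore $f$ is a positive solution on $\Omega^\circ$, and likewise on its mirror copy.

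\emph{Step 3: regularity and completeness.} For small $R$, the function $f$ has a positive minimum on the circles of radius $R$ around the vertices of $M$. Lemma~\ref{lem:barriers}(a) bounds $\theta_n'$ uniformly, and Lemma~\ref{lem:curvature} bounds $|A_n|$ on $M_{n-1}$ uniformly. On a closed sector of radius $R$ that avoids the rays, we have $f<R$ on $\{r=R\}$. Thus Lemma~\ref{lem:barriers}(b) bounds $\theta_n'$ from below on compact subsets of $\Gamma_v$. By Remark~\ref{rmk:limits}, $f$ is regular and the convergence is smooth on $\Sigma$, where $|A|$ is bounded.

Given $q\in\Sigma$, the $\df s_n^2$-balls around $q$ of a small radius, independent of $q$, subconverge to a limit of type (II). Near each point of this limit $\omega_n$ stays bounded in the coordinates of the base. No such point can lie on a ray or be the initial direction of a ray, because $f$ has unit slope along the rays. So the limit ball lies in $\Sigma$. Thus all closed balls of a fixed radius in $\Sigma$ are compact, and $\Sigma$ is complete.

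\emph{Step 4: the angle function.} Suppose that $\nu(q_n)\geq2c>0$ along a divergent sequence. By~\eqref{eqn:jacobi}, $\nu\geq c$ on balls of a fixed radius around $q_n$. On them $\df s^2\leq c^{-2}\df s_0^2$, so they contain all $\df s_0^2$-geodesics of a fixed length issuing from $q_n$. Hence $q_n$ stays away from $\partial\Omega\cup V$, and $t(q_n)\to\infty$. But then $f_t\leq\sqrt{1-c^2}$ along divergent segments of a fixed length, contradicting~\eqref{eqn:f-t}.
\end{proof}

\begin{remark}\label{rmk:continuity}
Our domains will be glued from polygonal pieces of $\MM$. Suppose that the vertices of the pieces move so that $\Omega_n\to\Omega$, all these domains being admissible. The corresponding solutions subconverge to a $1$-Lipschitz function satisfying~\eqref{eqn:data}. Steps 2 and 3 apply to this sequence, using Lemma~\ref{lem:barriers}(a) on sectors at the boundary vertices. By uniqueness, $f$ and $\omega$ depend continuously on $\Omega$ in the smooth topology on compact subsets of $\Sigma$, boundary included.
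\end{remark}

\section{The conjugate construction}\label{sec:conjugate}

Let $\Omega$ be admissible and let $f$ be given by Proposition~\ref{prop:JS}. The conjugate immersion $(F,-f)$ meets $\HH\times\{0\}$ orthogonally along the curves $\gamma_v=F|_{\Gamma_v}$, and extends across them by mirror symmetry. The normal $N^*=-\xi\times\gamma_v'$ points to the right of $\gamma_v$. By~\eqref{eqn:jacobi} and $\nu=\theta'r+O(r^2)$, the principal curvature in the vertical direction is $\theta'$. Hence the signed curvature of $\gamma_v$, computed with the left normal, is
\begin{equation}\label{eqn:kg}
\kappa=\theta'-2H,
\end{equation}
in agreement with~\cite[Section~2.1]{CMR}. The extension of $F$ is even in the signed distance $y$ to $\Gamma_v$, with second derivative $\theta'N^*\neq0$. Using $y^2$ as a coordinate, we see that $F$ maps a neighborhood in $\Sigma$ of each point of $\Gamma_v$ homeomorphically onto a right-hand neighborhood of an arc of $\gamma_v$.

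Let $(y,z)$ be Fermi coordinates around the geodesic normal to $\gamma_v$ at $\gamma_v(0)$, with metric $\df y^2+\cosh^2y\,\df z^2$ and $\gamma_v'(0)=\partial_y$. The angle $\alpha$ from $\partial_y$ to $\gamma_v'$ satisfies
\begin{equation}\label{eqn:fermi}
y'=\cos\alpha,\qquad z'=\frac{\sin\alpha}{\cosh y},\qquad \alpha'=\theta'-2H-\tanh y\sin\alpha,
\end{equation}
with $y(0)=\alpha(0)=0$. This system is invariant under $(s,y,\alpha)\mapsto(-s,-y,-\alpha)$, so statements for $s>0$ have counterparts for $s<0$.

\begin{lemma}\label{lem:tails}
If $\int_0^\infty\theta'<\frac\pi2$, then $y(s)$ increases strictly to $+\infty$ for $s\geq0$. In particular, $\gamma_v$ is proper for every boundary vertex $v$.
\end{lemma}

\begin{proof}
Let $\theta_0=\int_0^\infty\theta'$. As long as $|\alpha|<\frac\pi2$, we have $y\geq0$ and
\[
(\cosh y\sin\alpha+2H\sinh y)'=\theta'\cosh y\cos\alpha\geq0,
\]
whence $\sin\alpha\geq-\tanh y$. Also $\alpha'\leq\theta'$ wherever $\alpha\geq0$, so $\alpha\leq\theta_0$. Thus $|\alpha|<\frac\pi2$ for all $s\geq0$, and $y'\geq\min\{\cos\theta_0,1/\cosh y\}$. At a boundary vertex, $\Gamma_v$ is complete and $\int\theta'$ is the angle of $\Omega$ at $v$, so the above applies to both tails of $\gamma_v$.
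\end{proof}

\subsection{Ends and embeddedness}

Since $|A|$ is bounded and $\nu\to0$, elliptic estimates give $\nabla\nu\to0$ at infinity. By~\eqref{eqn:jacobi}, $A^*$ tends to the shape operator of an $H$-cylinder. Fix $f_0$ so large that $\{f\geq f_0\}$ is contained in the ends, and such that on this set $\nu\leq\frac12$ and the level curves of $f$ are mapped by $F$ to curves of curvature $\kappa_f\in[H,2]$ with respect to the horizontal part of $N^*$. Note that $\kappa_f\to2H$ as $f\to\infty$.

Let $W_i=\Sigma\cap E_i\cap\{f\geq f_0\}$. By~\eqref{eqn:f-t}, every ascending gradient line in $W_i$ enters the connected set $\Sigma\cap E_i\cap\{t\geq f_0\}\subset W_i$, so $W_i$ is connected. It contains no closed level curve, as there are no critical points. The gradient flow thus gives coordinates $(\sigma,f)\in\R\times[f_0,\infty)$ on $W_i$, where $\sigma$ is the arclength of the lowest level.

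\begin{lemma}\label{lem:ends}
One of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $F$ embeds $\widehat W_i=W_i$ onto a closed convex set of $\HH$.
\item The level curves converge as $f\to\infty$ to the boundary of an $H$-domain $D$. If $\widehat W_i$ is obtained by attaching $D$ to $W_i$ along $f=\infty$, then $F$, extended by the identity on $D$, embeds $\widehat W_i$ onto a closed convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of the metric of $\HH$ by $F$ is
\[
\df s^2-\df f^2=G^2\df\sigma^2+\eta^2\df f^2,\qquad \eta=\frac{\nu}{\sqrt{1-\nu^2}},\quad G(\sigma,f_0)=1.
\]
Lengths in this proof refer to it. The level curves move towards their convex side with speed $\eta$, so $\partial_fG=-\kappa_f\eta G<0$. The Harnack inequality for~\eqref{eqn:jacobi} gives
\begin{equation}\label{eqn:harnack}
|\partial_\sigma\log\eta|\leq CG\leq C.
\end{equation}
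Therefore $\int_{f_0}^\infty\eta(\sigma,f)\,\df f$ is either infinite for all $\sigma$ or locally uniformly convergent.

Assume that it is infinite, and take a path of finite length $L$ starting on the line $\sigma=\sigma_0$. Whenever $f$ reaches a new maximum along the path, the level arc joining the current point to that line has length at most $L$, since $G$ decreases with $f$. At such points $\eta\geq e^{-CL}\eta(\sigma_0,f)$ by~\eqref{eqn:harnack}. Hence $f$ is bounded along the path. Then $G$ is bounded below, and $\sigma$ is bounded too. So $W_i$ is complete.

Assume now that the integral converges. Then $G$ decreases to a positive function $G_\infty(\sigma)$, and $F(\cdot,f)$ converges locally in $\mathcal C^1$ to a curve with speed $G_\infty$ and curvature $2H$. Given $L>0$, take an arc of length $L$ starting at $\sigma=0$, in either direction, on a high level $f_1$. Along it, $\int_{f_1}^\infty\eta\,\df f\leq e^{CL}\int_{f_1}^\infty\eta(0,f)\,\df f$ is small, so the arc keeps at least half of its length in the limit. The limit curve is therefore complete, and bounds an $H$-domain $D$.

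Locally, the level curves are graphs over $\partial D$ that approach it monotonically from outside. Hence $F$ extends to a local homeomorphism on $\widehat W_i$, and we pull back the metric to $\widehat W_i$. A path of finite length that keeps returning to $D$ has a limit point there. If it eventually stays in $W_i$, then $\int G_\infty|\df\sigma|<\infty$, so it stays in a compact set $[\sigma_1,\sigma_2]\times[f_0,\infty]$. So $\widehat W_i$ is complete.

In both cases $\widehat W_i$ is a complete hyperbolic surface with convex boundary. Any two of its points are joined by a minimizing geodesic, which $F$ maps to a geodesic of $\HH$ of the same length. The statement follows.
\end{proof}

We say that \emph{the periods close} if $F$ is single-valued on $\Sigma$. In that case, mirror symmetry gives a complete $H$-surface $\overline\Sigma{}^*$ parametrized by the double of $\Sigma$. It has $k$ annular ends, each of them coming from one $E_i$ together with collars of its two rays.

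\begin{proposition}\label{prop:knoid}
If the periods close, then $\overline\Sigma{}^*$ is an $(H,k)$-noid. If moreover each curve $\gamma_v:\Gamma_v\to\HH$ is injective, then $\overline\Sigma{}^*$ is properly embedded.
\end{proposition}

\begin{proof}
Let $\widehat\Sigma$ be the result of replacing each $W_i$ with $\widehat W_i$. Outside a compact set of $\Sigma$, the $\df s^2$-gradient of $f$ has norm at least $\frac12$. Following it downwards, we see that $\{f\leq f_0\}$ lies at bounded distance from $\partial\Sigma$. Lemmas~\ref{lem:tails} and~\ref{lem:ends} then show that $F:\widehat\Sigma\to\HH$ is proper. Set $f=\infty$ on the attached $H$-domains. The map $(q,z)\mapsto(F(q),z)$ immerses properly the solid $\{|z|\leq f(q)\}\subset\widehat\Sigma\times\R$, whose boundary is $\overline\Sigma{}^*$. So $\overline\Sigma{}^*$ is properly Alexandrov-embedded, and it satisfies (i) and (ii).

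If each $\gamma_v$ is injective, attach to $\widehat\Sigma$ along $\Gamma_v$ the closed region of $\HH$ to the left of $\gamma_v$. Then $F$ extends to a proper local homeomorphism from a connected surface without boundary to $\HH$. This is a covering map, hence a homeomorphism. Thus $F$ is injective on $\Sigma$. As $f>0$ in the interior, $\overline\Sigma{}^*$ is embedded.

It remains to prove (iii), so let $H<\frac12$. By~\eqref{eqn:jacobi}, $\Delta|\nu|\geq\frac12\delta^2|\nu|$ outside a compact set $K\subset\overline\Sigma{}^*$. The Gauss curvature is bounded. By Laplacian comparison, for small $\mu>0$ the functions $\cosh(\mu\dist(\cdot,q))$ satisfy the opposite inequality in the barrier sense. Comparing on the ball of radius $\rho=\dist(q,K)$ around $q$, we get $|\nu(q)|\leq2e^{-\mu\rho}$.

Follow the ascending gradient line from $q\in\Sigma$, with $\rho$ large. When $f$ has increased by $u$, the distance to $K$ is at least
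\[
\max\{u-C,\rho-2u\}\geq\tfrac14(u+\rho)-C.
\]
The image of the line under $F$ thus has length $\int\eta\,\df f\leq Ce^{-\mu\rho/4}$. Hence we are in case (b) of Lemma~\ref{lem:ends}, and the whole end approaches $\partial D\times\R$ exponentially.

The convergence is $\mathcal C^1$ because $|A^*|$ is bounded. The normal $N^*$ approaches the inner normal of the cylinder on $W_i$, hence on the whole end by connectedness. So the gradient lines reach $\partial D$ from outside, and the end lies on the concave side. The nearest point projection from the end to the cylinder is a covering outside a compact set. It preserves heights and is injective on each high level curve, so it has one sheet. Therefore the end is an embedded graph over the cylinder, and it has quadratic area growth. Its Gauss curvature $\det A^*-\nu^2$ decays exponentially by~\eqref{eqn:jacobi} and elliptic estimates, so it is integrable.
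\end{proof}

\subsection{The construction in genus zero}

\begin{proof}[Proof of Theorem~\ref{th2}]
For each side of $Q$, choose horocyclic coordinates in which its endpoints are $(0,0)$ and $(w,0)$ and $Q$ lies below it. The admissibility of $Q$ means that all other vertices have $t<0$. Glue to that side the part of $\{0\leq x\leq w\}$ lying above it. The resulting surface $\Omega$ satisfies (A1) and (A2), and it has a local isometry into $\MM$. Hence $\dist(q,v)\geq t(q)-t(v)$ for $q\in E_i\setminus\partial\Omega$, with strict inequality when $v$ is an endpoint of the side. This gives (A3).

The surface $\Sigma$ is simply connected, so the periods close and $\overline\Sigma{}^*$ is an $(H,k)$-noid of genus zero. Continuity follows from Remark~\ref{rmk:continuity}. The surface determines $Q$, since $\partial\Sigma$ is the zero set of $\nu$ and $\df s_0^2=\df s^2-(\star\df f)^2$.

For $\lambda=1+2H$, a direct computation gives
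\begin{equation}\label{eqn:RH}
b_\lambda'(r)=\frac{1-2H\cosh(\delta r)}{\cosh(\delta r)-2H}\ \text{ if }H<\tfrac12,\qquad b_\lambda(r)=2\arctan r-r\ \text{ if }H=\tfrac12.
\end{equation}
We define $R_H$ as the positive zero of this function $b_\lambda$; in particular, $R_{1/2}=2.33\ldots$

Assume that the vertices are at mutual distances at least $2R_H$. A point $q$ on a ray issuing from $v'\neq v$ satisfies $\dist(q,v')=\dist(q,V)\leq\dist(q,v)$, so $\dist(q,v)\geq R_H$. Thus $\Omega$ contains the whole sector of radius $R_H$ at $v$. Since $f\geq0$, Lemma~\ref{lem:barriers}(a) gives $\theta'\leq1+2H$, whence $|\kappa|\leq1$ by~\eqref{eqn:kg}. A curve in $\HH$ with $|\kappa|\leq1$ has no loops, because $|\kappa|>1$ at the point of a loop farthest from its base point. Proposition~\ref{prop:knoid} finishes the proof.
\end{proof}

\begin{remark}
If $Q$ is regular with circumradius $b$, then $\Omega$ is the domain $\Omega_{\infty,b}$ of~\cite{CMR}. The function $f$ associated with the Jenkins--Serrin graph used there grows with unit speed along the rays, and takes the same value at all finite vertices by symmetry. By uniqueness in Proposition~\ref{prop:JS}, our surface is $\overline\Sigma{}^*_{\infty,b}$.
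\end{remark}

\section{The construction in arbitrary genus}\label{sec:genus}

\subsection{Packings}

Fix a packing $D_1,\dots,D_k$ with $m$ tangency points. Since $H>0$, the domains are strictly convex and no two of them share an ideal point. The tangency points divide the curves $\partial D_i$ into \emph{arcs}. Let $\mathcal A$ be the set of bounded arcs, and let $\ell=(\ell_a)_{a\in\mathcal A}$ be their lengths.

Travel along an arc with its domain on the right. On reaching a tangency point, turn back along the other domain, forming a cusp. This groups the arcs into \emph{circuits}, which are either closed or begin and finish with unbounded arcs. The common normal geodesic at a tangency point $p$ meets $\bigcup\partial D_i$ only at $p$. It separates the two cusps at $p$, and no circuit crosses it. Consequently each circuit is a simple curve containing at most one arc of each $\partial D_i$. In particular, an open circuit has two distinct ideal endpoints.

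Identify the unit tangent bundle of $\HH$ with $\mathrm{Iso}^+(\HH)$. Let $X$ and $Z$ be the elements of the Lie algebra that generate the geodesic flow and the counterclockwise rotation, and let $Y=X-2HZ$. The frame of a curve with curvature~\eqref{eqn:kg} solves
\begin{equation}\label{eqn:frame}
\Phi'=\Phi\,(Y+\theta'Z).
\end{equation}
A circuit corresponds to a step function $\theta$ that jumps by $\pi$ at each cusp. For a closed circuit $v$ with consecutive arcs $a_1,\dots,a_n$, define
\[
\Phi_v(L)=\prod_{j=1}^ne^{\frac\pi2Z}e^{L_{a_j}Y}e^{\frac\pi2Z},\qquad L\in\R^{\mathcal A}.
\]
Since the circuit closes, $\Phi_v(\ell)=\mathrm{id}$.

\begin{lemma}\label{lem:submersion}
The map $\Phi_v$ is a submersion at $\ell$.
\end{lemma}

\begin{proof}
Its partial derivatives are the Killing fields $K_j$ having $a_j$ as a unit-speed orbit. At the cusp $p_j$ between $a_j$ and $a_{j+1}$, the translational parts of $K_j$ and $K_{j+1}$ cancel. So $K_j+K_{j+1}$ is $-4H$ times the unit rotation field about $p_j$. Unit rotation fields form the hyperboloid model of $\HH$ in the Lie algebra. Hence the $K_j$ span it unless all the $p_j$ lie on a geodesic. In that case the chords $\overline{p_{j-1}p_j}$ would form a closed path in a line, and two of them would overlap. This is impossible, as their interiors lie in the interiors of different domains.
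\end{proof}

\subsection{The initial minimal graphs}

Let $\eps>0$ be small and let $d=(d_a)\in(0,\eps^{8/5}]^{\mathcal A}$. Put $d_a=0$ for unbounded arcs. From now on, $c,C>0$ depend only on the packing, and all estimates as $\eps\to0$ are uniform in $d$.

Let $a_0,\dots,a_l$ be the arcs of $\partial D_i$, ordered with $D_i$ on the left. In horocyclic coordinates, take points
\[
v_j=(x_j,-d_{a_j}),\qquad 0=x_0<\dots<x_l,\qquad \dist(v_{j-1},v_j)=\eps.
\]
We call the segment $\overline{v_{j-1}v_j}$ a \emph{side}; it corresponds to the tangency point between $a_{j-1}$ and $a_j$. Let $P_i$ be the part of $\{0\leq x\leq x_l\}$ lying above the sides. Each side lies in $\{|t|\leq C\eps^{8/5}\}$ and makes an angle $\frac\pi2+O(\eps^{3/5})$ with $\partial_t$.

Define $\Omega=\Omega(\eps,d)$ by gluing the pieces $P_i$ along the sides that correspond to the same tangency point, respecting the orientations. Each arc corresponds to a corner of a piece, and each circuit to a vertex of $\Omega$. Closed circuits give interior vertices. The corners around a vertex appear counterclockwise in the order of the circuit.

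The domain $\Omega$ is admissible. Indeed, on $P_i$ consider the distance in $\MM$ to $\{v_0,\dots,v_l\}$. On a side it equals the distance to the nearer endpoint, so these functions glue to a $1$-Lipschitz function on $\Omega$ that vanishes on $V$. It is greater than $t$ for $0<x<x_l$ because $d_a>0$ for $a\in\mathcal A$. This proves (A3), and (A1) and (A2) are clear.

Each $P_i\cap\Sigma$ is topologically a closed half-plane, so $\Sigma$ is homeomorphic to a closed regular neighborhood of $\bigcup D_i$. Hence the closed curves $\Gamma_v$ normally generate its fundamental group. Its double consists of $k$ planes joined by $m$ tubes, and has genus $m-k+1$.

Let $f$ be the solution on $\Omega$. On $P_i$, the function $\psi=f-t$ is non-increasing in $t$ and non-negative by~\eqref{eqn:f-t}. It is at most $\eps$ on the sides. Comparing $f(x,t)$ with $f(0,t/2)$, we also get $f\leq\frac t2+(\frac{t^2}4+x^2)^{1/2}$ for $t\geq\eps$. Thus
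\begin{equation}\label{eqn:psi}
0\leq\psi\leq\eps\ \text{ on }P_i,\qquad \psi\leq C\eps^2/t\ \text{ for }t\geq\eps.
\end{equation}
Set $\beta_0=\eps^{11/20}$, so that $\eps^{3/5}\ll\beta_0\ll\eps^{1/2}$.

\begin{lemma}\label{lem:necks}
For small $\eps$, the following statements hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\theta'\leq C/\eps$ on $\partial\Sigma$.
\item If the angle $\varphi$ at a vertex is measured from a side, then $\theta'\geq c\,\eps^{-1}\cos^2\varphi$ for $|\varphi|\leq\frac\pi2-\beta_0$.
\item Each side has $\df s^2$-length at most $C\eps$. The normals $N^*$ at its endpoints tend to be opposite as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of parameters with $\eps\to0$, and divide lengths by $\eps$. The parts of the two pieces lying over a given side converge to the flat strip $(0,1)\times\R$, in which the side is $(0,1)\times\{0\}$. Along a subsequence, $f/\eps$ converges to a function $f_\infty$ with
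\[
|y|\leq f_\infty(x,y)\leq\dist\bigl((x,y),\{(0,0),(1,0)\}\bigr).
\]
A divergence line through $(x,0)$, followed backwards, must leave the strip within length $\min\{x,1-x\}$. So it is the side itself, which is impossible because $f_\infty$ vanishes at both endpoints. Hence the convergence is smooth near the open side, and $f_\infty>0$ there by the strong maximum principle. Together with $f\geq t$, this shows that $f\geq c\eps$ at distance $\eps/3$ from $V$. Item (a) follows from Lemma~\ref{lem:barriers}(a) with $R=\eps/3$ and $\lambda=C/\eps$.

For (b), let $\overline{vv'}$ be the side and let $|\varphi_0|\leq\frac\pi2-\beta_0$. Consider the sector $\{r\leq R,\ |\varphi-\varphi_0|\leq\beta\}$ at $v$, where
\[
\beta=\tfrac1{10}\cos\varphi_0,\qquad R=\frac{3\eps}{4\cos\varphi_0}\leq C\eps^{9/20}.
\]
In it, $0.67\eps\leq R\cos\varphi\leq0.83\eps$. The quantity $e^{-2\delta t}x'$ is constant along geodesics, and $\cos\varphi\gg\eps^{3/5}$. Therefore $|x-x(v)|=(1+o(1))r\cos\varphi$ in each of the two pieces. The sector thus lies over the side, and its points are joined to $v'$ by segments in $\Omega$. For a point $q$ with $r=R$, the law of cosines gives
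\[
R^2-\dist(q,v')^2=2R\eps\cos\varphi-\eps^2+o(\eps^2)\geq c\eps^2.
\]
Hence $f(q)\leq\dist(q,v')\leq R-c\eps^2/R$. Since $\eps^2/R$ is a fixed multiple of $R\beta^2$, Lemma~\ref{lem:barriers}(b) gives (b).

By (a), (b) and Remark~\ref{rmk:limits}, the rescaled convergence is smooth up to the endpoints of the side. This bounds its length. The two conjugate immersions converge along it to conjugate minimal surfaces in $\R^3$, whose Gauss maps agree up to a rotation. At both endpoints, $N$ is horizontal and points in the direction of decreasing $\varphi$. These two directions are opposite.
\end{proof}

For $a\in\mathcal A$, let $L_a(d)$ be the $\df s^2$-length of the interval of $\partial\Sigma$ given by the corner that corresponds to $a$. The map $L=(L_a)$ is continuous by Remark~\ref{rmk:continuity}. The next lemma will allow us to prescribe it.

\begin{lemma}\label{lem:faces}
Let $a\in\mathcal A$.
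\begin{enumerate}[label=\emph{(\alph*)}]
\item For fixed small $\eps$, we have $L_a\to\infty$ as $d_a\to0$, uniformly in the other parameters.
\item If $d_a=\eps^{8/5}$, then $L_a\leq C\eps^{1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L_a$ is bounded along a sequence with $d_a\to0$. Base the surfaces at the point of the corner given by the direction $\partial_t$. By Lemma~\ref{lem:necks}(a) we can take a limit as in Remark~\ref{rmk:limits}. It is of type (II), because $\theta$ increases by almost $\pi$ over an interval of bounded length. Hence there are fixed $r_1,c_1>0$ such that $f\leq r_1-c_1$ at distance $r_1$ from the vertex in the direction $\partial_t$. At that point $f\geq t=r_1-d_a$, a contradiction.

For (b), let $P_i$ be the piece containing the corner, and let $\zeta=\max\{\psi-\frac12d_a,0\}$. Since $\psi=0$ on the rays, \eqref{eqn:psi} shows that $\zeta$ has compact support in $P_i\cap\Sigma$, contained in $\{t\leq t_1\}$ with $t_1=C\eps^{2/5}$. We apply Stokes' theorem to $\zeta\omega$. The boundary orientation of $\partial\Sigma$ is that of decreasing $\varphi$. So all corners contribute non-positive terms, and the one corresponding to $a$ contributes $-\frac12d_aL_a$. Therefore
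\[
\tfrac12d_aL_a\leq\int_{\text{sides}}\zeta\omega-\int_{P_i}\df\zeta\wedge\omega+2H\int_{P_i}\zeta\,\df A_0.
\]
The first and third terms are at most $C\eps^2$ by~\eqref{eqn:psi} and Lemma~\ref{lem:necks}(c). As for the second,
\[
-\df\psi\wedge\omega=\frac{f_t-|\nabla f|^2}{\nu}\,\df A_0\leq\nu\,\df A_0,\qquad \nu^2\leq2(1-f_t)=-2\psi_t.
\]
On each line $x=\text{const}$ we get $\int\nu^2\df t\leq2\eps$, and thus $\int_{t\leq t_1}\nu\,\df t\leq C(\eps t_1)^{1/2}\leq C\eps^{7/10}$. The piece has width at most $C\eps$. We conclude that $d_aL_a\leq C\eps^{17/10}$.
\end{proof}

\subsection{The period problem}

By Lemma~\ref{lem:necks}(b), the interval $|\varphi|\leq\frac\pi2-\beta_0$ of $\Gamma_v$ around a side has length at most $C\eps/\beta_0$, which tends to $0$. On each complementary interval, $\theta$ varies by at most $3\beta_0$. Hence, as long as $L(d)$ is bounded, $\theta$ differs by $o(1)$ in $L^1_{\mathrm{loc}}$ from a step function with jumps $\pi$ separated by the lengths $L_a(d)$. Writing $\Phi=\Xi e^{\theta Z}$ turns~\eqref{eqn:frame} into
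\begin{equation}\label{eqn:gauge}
\Xi'=\Xi\,\mathrm{Ad}_{e^{\theta Z}}Y,
\end{equation}
whose solutions depend continuously on $\theta$ in the $L^1$ norm.

For an interior vertex $v$, let $\Pi_v(\eps,d)\in\mathrm{Iso}^+(\HH)$ be obtained by integrating~\eqref{eqn:frame} once around $\Gamma_v$. We start with the identity at the side that precedes the corner of $a_1$. This element represents the monodromy of $F$ around $\Gamma_v$ and is continuous in $d$. By the above,
\begin{equation}\label{eqn:approx}
\Pi_v(\eps,d)=\Phi_v(L(d))+o(1)\quad\text{as }\eps\to0,
\end{equation}
uniformly while $L(d)$ is bounded.

\begin{proposition}\label{prop:periods}
For all small $\eps$ there is $d(\eps)$ for which the periods close, and such that $L(d(\eps))\to\ell$ as $\eps\to0$.
\end{proposition}

\begin{proof}
If $\mathcal A$ is empty, there is nothing to prove. Otherwise, use Lemma~\ref{lem:submersion} to select three arcs in each closed circuit $v$ whose partial derivatives of $\Phi_v$ are independent. Each arc belongs to exactly one circuit, so
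\[
\Psi(L)=\bigl((\log\Phi_v(L))_{v\text{ closed}},\ (L_a-\ell_a)_{a\text{ not selected}}\bigr)
\]
is a diffeomorphism near $\ell$, with $\Psi(\ell)=0$. Fix a small closed ball $B\subset(0,\infty)^{\mathcal A}$ centered at $\ell$.

By Lemma~\ref{lem:faces}, for small $\eps$ there is a cube $I=[d_-,\eps^{8/5}]^{\mathcal A}$, $d_->0$, with the following property. On the face $d_a=d_-$, the value $L_a$ exceeds the $a$-coordinate of every point of $B$; on the opposite face, it is less than all of them. The linear homotopy from $L$ to an affine map with the same property, whose $a$-th coordinate depends only on $d_a$, avoids $B$ on $\partial I$. Hence $L$ has degree $\pm1$ over $B$.

It follows that $\Psi\circ L$ has degree $\pm1$ at $0$ on $O=I\cap L^{-1}(\operatorname{int}B)$. Its norm on $\partial O$ is at least $\min_{\partial B}|\Psi|>0$. By~\eqref{eqn:approx}, for small $\eps$ the degree does not change if each $\Phi_v(L(d))$ is replaced with $\Pi_v(\eps,d)$. So there is $d\in O$ with $\Pi_v(\eps,d)=\mathrm{id}$ for all interior vertices, and the periods close. As $B$ is arbitrarily small, we can arrange that $L(d(\eps))\to\ell$.
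\end{proof}

\subsection{Embeddedness}

We now take $d=d(\eps)$. By~\eqref{eqn:gauge}, after an isometry each $\gamma_v$ converges to the corresponding circuit parametrized by arclength. The convergence is locally uniform, and $\mathcal C^1$ away from the cusps.

\begin{proposition}\label{prop:curves}
For small $\eps$, every $\gamma_v$ is injective.
\end{proposition}

\begin{proof}
We first treat a cusp. Place $s=0$ and $\theta=0$ at the corresponding side, and use the coordinates in~\eqref{eqn:fermi}. Fix $s_0>0$ smaller than $H$, $\frac1{10}$ and all the numbers $\frac12\ell_a$. On $[0,s_0]$ we have $0\leq\theta\leq\frac\pi2+2\beta_0$ and $|y|\leq s$. Integrating~\eqref{eqn:fermi} gives
\[
-2s\leq\theta-2s\leq\alpha\leq\theta-Hs\leq\tfrac\pi2+2\beta_0-Hs.
\]
By Lemma~\ref{lem:necks}(a), $y'\geq\frac12$ on an interval $[0,c\eps]$. Moreover, $y'\geq-2\beta_0$ on $[0,s_0]$, and $y'\geq0$ once $s\geq2\beta_0/H$. Since $\beta_0^2\ll\eps$, we get
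\[
y(s)\geq\tfrac12c\eps-4\beta_0^2/H>0\qquad\text{for }c\eps\leq s\leq s_0.
\]
Thus $y>0$ on $(0,s_0]$. The bounds on $\alpha$ also give $(y+z)'>0$, so this half of the curve is injective. Likewise, the half $[-s_0,0)$ is injective and lies in $\{y<0\}$. Hence $\gamma_v$ is injective on $[-s_0,s_0]$.

Suppose now that $\gamma_v(s_\eps)=\gamma_v(s'_\eps)$ for distinct points of $\Gamma_v$ along a sequence $\eps\to0$. If both parameters are bounded, they subconverge to the same point, since the circuit is simple. This point is not a cusp by the previous paragraph, and it is not a smooth point by $\mathcal C^1$ convergence. This settles the case of closed circuits.

For an open circuit, take $s_1$ so large that all cusps lie in $(-s_1,s_1)$. For small $\eps$, Lemma~\ref{lem:tails} applies to the tails $\{\pm s\geq s_1\}$. Each tail is injective and lies in the half-plane beyond the normal geodesic at $\gamma_v(\pm s_1)$. As $\eps\to0$, these half-planes converge to those of the circuit. The latter shrink, as $s_1\to\infty$, to its two distinct ideal endpoints. So if one of the parameters diverges, the other diverges in the same direction. Then both lie in the same tail, which is a contradiction.
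\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Propositions~\ref{prop:knoid}, \ref{prop:periods} and~\ref{prop:curves}, the domain $\Omega(\eps,d(\eps))$ yields a properly embedded $(H,k)$-noid of genus $m-k+1$. Its intersection with $\HH\times\{0\}$ is $\bigcup\gamma_v$.

By Lemma~\ref{lem:necks}(c), the frames of the two curves at the endpoints of a side tend to have the same base point and opposite directions, as happens in the packing. The sides form a connected graph containing $V$, so one isometry makes all the curves $\gamma_v$ converge to their circuits simultaneously. The above control of the tails shows that $\bigcup\gamma_v\to\bigcup\partial D_i$ on compact sets.

It remains to find a packing with $m=g+k-1$ whenever $0\leq g\leq k-2$. Fix an $H$-domain $D$ and parametrize its boundary by arclength. Let $D(s)$ be the $H$-domain externally tangent to $D$ at the point $s$. These domains are the images of $D(0)$ under the $1$-parameter group preserving $D$, and $D(0)$ does not accumulate at the ideal fixed points of this group. Hence $D(s)$ overlaps $D(0)$ for small $s>0$ and is disjoint from it for large $s$. At the largest value $s_H$ for which they meet, they are tangent.

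Choose $s_1<\dots<s_{k-1}$ so that $g$ of the $k-2$ consecutive gaps equal $s_H$ and the others are larger. Then $D,D(s_1),\dots,D(s_{k-1})$ is a packing with exactly $k-1+g$ tangency points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} R. Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988).

\bibitem{CMR} J. Castro-Infantes, J. M. Manzano, M. Rodríguez, \emph{A construction of constant mean curvature surfaces in $\HH\times\R$ and the Krust property}, arXiv:2012.13192.

\bibitem{CR} J. Castro-Infantes, M. Rodríguez, \emph{Minimal surfaces in $\HH\times\R$ with finite total curvature and embedded ends}, arXiv:2609.07885.

\bibitem{CS} J. Castro-Infantes, J. S. Santiago, \emph{Genus one $H$-surfaces with $k$-ends in $\HH\times\R$}, arXiv:2306.17433.

\bibitem{Chr} M. Christian, \emph{Constant mean curvature $1/2$ surfaces in $\HH\times\R$ asymptotic to the ends of horizontal catenoids}, thesis, arXiv:2105.14899.

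\bibitem{CoR} C. Cosín, A. Ros, \emph{A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}, Indiana Univ. Math. J. \textbf{50} (2001).

\bibitem{Dan} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem{DH} B. Daniel, L. Hauswirth, \emph{Half-space theorem, embedded minimal annuli and minimal graphs in the Heisenberg group}, Proc. Lond. Math. Soc. \textbf{98} (2009).

\bibitem{Eck} K. Ecker, \emph{Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. \textbf{56} (1986).

\bibitem{Ger} C. Gerhardt, \emph{$H$-surfaces in Lorentzian manifolds}, Comm. Math. Phys. \textbf{89} (1983).

\bibitem{HRS} L. Hauswirth, H. Rosenberg, J. Spruck, \emph{On complete mean curvature $\frac12$ surfaces in $\HH\times\R$}, Comm. Anal. Geom. \textbf{16} (2008).

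\bibitem{Hei} E. Heinz, \emph{Über das Randverhalten quasilinearer elliptischer Systeme mit isothermen Parametern}, Math. Z. \textbf{113} (1970).

\bibitem{Lee} H. Lee, \emph{Extensions of the duality between minimal surfaces and maximal surfaces}, Geom. Dedicata \textbf{151} (2011).

\bibitem{ManR} J. M. Manzano, M. Rodríguez, \emph{On complete constant mean curvature vertical multigraphs in $\mathbb E(\kappa,\tau)$}, J. Geom. Anal. \textbf{25} (2015).

\bibitem{MMR} F. Martín, R. Mazzeo, M. Rodríguez, \emph{Minimal surfaces with positive genus and finite total curvature in $\HH\times\R$}, Geom. Topol. \textbf{18} (2014).

\bibitem{Maz1} L. Mazet, \emph{The Dirichlet problem for the minimal surfaces equation and the Plateau problem at infinity}, J. Inst. Math. Jussieu \textbf{3} (2004).

\bibitem{Maz2} L. Mazet, \emph{The Plateau problem at infinity for horizontal ends and genus 1}, Indiana Univ. Math. J. \textbf{55} (2006).

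\bibitem{MR} F. Morabito, M. Rodríguez, \emph{Saddle towers and minimal $k$-noids in $\HH\times\R$}, J. Inst. Math. Jussieu \textbf{11} (2012).

\bibitem{PP} F. Pacard, F. A. A. Pimentel, \emph{Attaching handles to Bryant surfaces}, arXiv:math/0112224.

\bibitem{Ple1} J. Plehnert, \emph{Constant mean curvature $k$-noids in homogeneous manifolds}, arXiv:1306.0219.

\bibitem{Ple2} J. Plehnert, \emph{Surfaces with constant mean curvature $1/2$ and genus one in $\HH\times\R$}, arXiv:1212.2796.

\bibitem{P} J. Pyo, \emph{New complete embedded minimal surfaces in $\HH\times\R$}, Ann. Global Anal. Geom. \textbf{40} (2011).

\bibitem{RST} H. Rosenberg, R. Souam, E. Toubiana, \emph{General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. \textbf{84} (2010).

\bibitem{Tra} M. Traizet, \emph{Opening nodes on horosphere packings}, arXiv:1403.7956.

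\end{thebibliography}

\end{document}
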